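\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\be}{\bm{\epsilon}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Parameter-robust Robin preconditioner for the Stokes-Darcy problem with Lagrange multiplier under arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lagrange multiplier formulation of the Stokes-Darcy problem is uniformly well-posed in norms that involve no fractional Sobolev space. The multiplier is measured in a weighted $L^2$ norm, each velocity carries its own Robin term, and a coarse space contains one function per floating subdomain. The estimate holds on the whole solution space, for polyhedral interfaces in two and three dimensions and for every arrangement of essential and natural boundary conditions. It covers the continuous problem and its finite element discretizations on shape-regular meshes. The constants are independent of the viscosities, conductivities and slip coefficients, of their jumps, of the mesh size, and of the number of shape-regular subdomains. The resulting preconditioner consists of five decoupled sparse blocks and a coarse correction, and it leaves no outlier eigenvalues. We also determine the order of the condition number when the correction is omitted, and show that the usual fractional norms lose robustness at corners of the interface.
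\end{abstract}

\noindent\textbf{Key words.} Stokes-Darcy problem; Lagrange multiplier; operator preconditioning; Robin condition; deflation.

\noindent\textbf{AMS subject classifications.} 65F08, 65F10, 65N12, 65N30, 65N55

\section{Introduction}
This paper concerns monolithic solvers for a viscous fluid in contact with a porous medium, a situation met in filtration, in groundwater flow and in perfused tissue. We consider the stationary Stokes-Darcy model with the Beavers-Joseph-Saffman (BJS) condition, in the formulation of Layton, Schieweck and Yotov \cite{LSY}, where a Lagrange multiplier imposes mass conservation on the interface $\Gamma$. By the operator preconditioning framework \cite{MW}, a preconditioner that is robust in the viscosity $\mu$ and the hydraulic conductivity $K$ follows from norms in which the problem is uniformly well-posed.

Holter, Kuchta and Mardal \cite{HKM} measured the multiplier in $\mu^{-1/2}H^{-1/2}(\Gamma)\cap K^{1/2}H^{1/2}(\Gamma)$. Fractional norms also underlie the flux-based solver of Boon \cite{Boon} and the solvers for the primal formulation in \cite{BKKM}. Our starting point is the work of Hu, Kuchta, Mardal and Wang \cite{HKMW}. Their main theorem gives uniform well-posedness of the continuous problem for two subdomains with a flat interface, constant coefficients, and six arrangements of boundary conditions, with a fractional multiplier space that changes with the arrangement. In two of these arrangements, called NE and EN, the bound is uniform only after a one-dimensional near kernel has been factored out. The robustness of their discretization, of their deflation of the near kernel, and of an extension to floating porous inclusions is supported by experiments.

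Two recent works avoid fractional operators by using other formulations. Boon, Hu and Wang \cite{BHW} build flux continuity into the finite element space. Their velocity block therefore couples the two regions, and the near kernel persists. Henr\'iquez, Kuchta, Lee and Rhebergen \cite{HKLR} treat a hybridizable discontinuous Galerkin method. Their analysis is for essential boundary conditions and assumes $\alpha_{\rm BJS}\le c\sqrt{\mu K}$, which excludes the limit of small permeability at a fixed slip coefficient $\alpha_{\rm BJS}$.

Our main result, Theorem~\ref{thm:main}, improves the well-posedness theorem of \cite{HKMW} in four respects.
\begin{enumerate}
\item The bound is uniform on the whole space for every arrangement of boundary conditions. Only the constant pressure is factored out, and only when it is an exact kernel.
\item No fractional operator appears. The multiplier block of the preconditioner is a mass matrix, and the two velocity blocks remain decoupled.
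\item The interface may have corners and many components, subdomains of either type may float, and the coefficients may jump arbitrarily between subdomains. No relation among the parameters is assumed.
\item The theorem holds for finite element discretizations, including the elements used in \cite{HKMW}, on locally refined meshes.
\end{enumerate}
The third point requires a change of norms: Example~\ref{ex:corner} shows that the norms of \cite{HKM,HKMW} are not robust when $\Gamma$ has a corner.

The choice of norms has a simple motivation. A unit normal flux with tangential frequency $\xi$ costs an energy of order $\mu|\xi|$ in the fluid and $(K|\xi|)^{-1}$ in the porous medium. The geometric mean $\sqrt{\mu/K}$ does not depend on $\xi$, so it can serve as an $L^2(\Gamma)$ weight. This reciprocity is familiar from Robin-Robin iterations and their Fourier analysis \cite{DQV,DGG}. Up to the factor $\alpha_{\rm BJS}$, the same weight occurs in a term that \cite{HKLR} adds to a discrete $H^1$ pressure norm. Mass matrices for interface multipliers are also typical of augmented Lagrangian methods \cite{BFHM}, which would here penalize the flux jump and couple the velocities. What we prove is that the two normal traces can be weighted separately, with uniform constants.

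Finally, we study the Minimal Residual (MINRES) method. Coarse spaces of subdomain constants are classical in domain decomposition and deflation \cite{TW,VSM,GS}, and in the near-kernel regimes ours reduces to the deflation vectors proposed in \cite{HKMW}. We bound the number of outlier eigenvalues of the block diagonal part of our preconditioner and find the size of the smallest one. In the EN case it is of order $\mu K\log(1+1/(\mu K))$, so a power of $\mu K$ does not scale the coarse correction properly.

The paper proceeds as follows. Section~\ref{sec:model} contains the model, its discretization and an abstract stability result. Section~\ref{sec:wp} proves well-posedness and derives the preconditioner. Section~\ref{sec:minres} treats MINRES and deflation, and Section~\ref{sec:concl} concludes.

\section{Preliminaries and model}\label{sec:model}
We fix the geometry and notation, state the continuous and discrete problems in a common form, and reduce their analysis to two inequalities.

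\subsection{Preliminaries}
Vector fields are written in boldface. We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the inner product and norm of $L^2(U)$, and $X'$ for the dual of $X$.

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron with a conforming simplicial partition $\mathcal T_H$. We call its simplices $M$ \emph{macro-elements} and their $(d-1)$-dimensional faces $F$ \emph{macro-faces}, and we put $H_F=\operatorname{diam}F$. The macro-elements are grouped into non-overlapping \emph{subdomains} $\Omega_1,\dots,\Omega_N$ of diameters $H_i$. Each subdomain consists of at most $n_0$ macro-elements connected through faces.

The notation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. Here $C$ depends only on $d$, $n_0$ and the shape regularity of $\mathcal T_H$. In the discrete case it may also depend on the shape regularity of the fine mesh and on the numbers $k$ and $\gamma_0$ in (A2) and (A3) below. We call such constants \emph{uniform}. For example, $H_F\simeq H_i$ for every macro-face $F\subset\overline\Omega_i$.

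For a $(d-1)$-simplex $e$ let
\[
|w|_{1/2,e}^2=\int_e\int_e\frac{|w(x)-w(x')|^2}{|x-x'|^d}\,dx\,dx'.
\]
This seminorm is only a tool in the proofs. If $e$ is shape regular with diameter $h_e$, and $\bar w_e$ is the mean of $w$, then Jensen's inequality gives
\begin{equation}\label{eq:poinc}
\|w-\bar w_e\|_e\lesssim h_e^{1/2}|w|_{1/2,e}.
\end{equation}
For a face $F$ of $M$ we use the scaled trace and Korn inequalities
\begin{equation}\label{eq:korn}
|w|_{1/2,F}\lesssim\|\nabla w\|_M,\qquad
\min_{\bm\rho}\big(|\bv-\bm\rho|_{1/2,F}+H_F^{-1/2}\|\bv-\bm\rho\|_F\big)\lesssim\|\be(\bv)\|_M,
\end{equation}
where $\be$ is the symmetric gradient and $\bm\rho$ ranges over the rigid motions. Moreover, every $q\in L^2(\Omega_i)$ with zero mean can be written as
\begin{equation}\label{eq:bog}
q=\dv\bv,\qquad \bv\in\mathbf H^1_0(\Omega_i),\qquad H_i^{-1}\|\bv\|_{\Omega_i}+\|\nabla\bv\|_{\Omega_i}\lesssim\|q\|_{\Omega_i}.
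\end{equation}
To see that the constant is uniform, match the means of $q$ on the macro-elements by face bubbles along a spanning tree of $\Omega_i$, and apply Bogovskii's right inverse of the divergence \cite[Section III.3]{Galdi} to the remainder on each macro-element.

\subsection{Model}
Each $\Omega_i$ is either a Stokes subdomain with viscosity $\mu_i>0$ or a Darcy subdomain with conductivity $K_i>0$, and both types occur. This defines piecewise constant functions $\mu$ and $K$. Let $\Omega_S$ and $\Omega_D$ be the interiors of the unions of the closed subdomains of each type, with outer normals $\bn_S$ and $\bn_D$. Neither set has to be connected. The interface $\Gamma$ is the union of the macro-faces separating them. Each macro-face on $\partial\Omega$ is labeled essential or natural in an arbitrary way, which gives the sets $\Gamma_S^E,\Gamma_S^N,\Gamma_D^E,\Gamma_D^N$. Any of them may be empty.

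Let $\bm\sigma=2\mu\be(\bu_S)-p_SI$. On $\Gamma$, let $T_S\bv=\bv_S\cdot\bn_S$ and $T_D\bv=\bv_D\cdot\bn_D$, and let $T_t\bv$ be the tangential part of $\bv_S$. The model is
\begin{equation}\label{eq:model}
\begin{aligned}
&-\dv\bm\sigma=\bm f_S,\quad \dv\bu_S=0 &&\text{in }\Omega_S,\\
&K^{-1}\bu_D+\nabla p_D=\mathbf 0,\quad \dv\bu_D=g_D &&\text{in }\Omega_D,\\
&T_S\bu+T_D\bu=0,\quad -\bm\sigma\bn_S=p_D\bn_S+\beta_\tau T_t\bu &&\text{on }\Gamma,
\end{aligned}
\end{equation}
with $\bu_S=\mathbf 0$ on $\Gamma_S^E$, $\bm\sigma\bn_S=\mathbf 0$ on $\Gamma_S^N$, $\bu_D\cdot\bn_D=0$ on $\Gamma_D^E$, and $p_D=0$ on $\Gamma_D^N$. The BJS law is $\beta_\tau=\alpha_{\rm BJS}\sqrt{\mu/K}$, but we allow any nonnegative $\beta_\tau\in L^\infty(\Gamma)$.

We assume that no component of $\Omega_S$ admits a nonzero rigid motion $\bv$ with $\bv=\mathbf 0$ on $\Gamma_S^E$, $T_S\bv=0$ and $\beta_\tau T_t\bv=\mathbf 0$. This is necessary for uniqueness of the velocity. It holds if $\beta_\tau>0$, or if every component has a no-slip face.

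\subsection{Weak formulation}
Let $\bV_S=\{\bv_S\in\mathbf H^1(\Omega_S):\bv_S=\mathbf 0\text{ on }\Gamma_S^E\}$. Let $\bV_D$ consist of those $\bv_D\in\mathbf H(\operatorname{div};\Omega_D)$ for which there is a function $T_D\bv\in L^2(\Gamma)$ with
\begin{equation}\label{eq:green}
(\bv_D,\nabla w)_{\Omega_D}+(\dv\bv_D,w)_{\Omega_D}=(T_D\bv,w)_\Gamma
\quad\forall\,w\in H^1(\Omega_D),\ w|_{\Gamma_D^N}=0.
\end{equation}
We set $\bV=\bV_S\times\bV_D$, $Q=L^2(\Omega)$, $\Lambda=L^2(\Gamma)$ and $Y=Q\times\Lambda$. The divergence is always taken separately in $\Omega_S$ and $\Omega_D$. For $y=(q,\phi)\in Y$ define
\begin{align*}
a(\bu,\bv)&=(2\mu\be(\bu_S),\be(\bv_S))_{\Omega_S}+(\beta_\tau T_t\bu,T_t\bv)_\Gamma+(K^{-1}\bu_D,\bv_D)_{\Omega_D},\\
b(\bv,y)&=-(\dv\bv,q)_\Omega+(T_S\bv+T_D\bv,\phi)_\Gamma .
\end{align*}
We seek $\bu\in\bV$ and $(p,\lambda)\in Y$ such that
\begin{equation}\label{eq:weak}
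a(\bu,\bv)+b(\bv,(p,\lambda))=(\bm f_S,\bv_S)_{\Omega_S},\qquad b(\bu,y)=-(g_D,q)_{\Omega_D}
\end{equation}
for all $(\bv,y)\in\bV\times Y$. With $A:\bV\to\bV'$ and $B:\bV\to Y'$ induced by $a$ and $b$, the operator of the problem is
\[
\cA=\begin{pmatrix}A&B'\\B&0\end{pmatrix}.
\]
These are the bilinear forms of \cite{LSY,HKMW}, up to a sign convention. The usual weak solution of \eqref{eq:model} solves \eqref{eq:weak}, because $T_D\bu=-T_S\bu\in L^2(\Gamma)$, $p_D\in H^1(\Omega_D)$ and $\lambda=p_D|_\Gamma$.

For the discretization, let $\mathcal T_h$ be a conforming shape-regular simplicial refinement of $\mathcal T_H$. It need not be quasi-uniform. We write $h$ for the element diameter in volume integrals and for the facet diameter in surface integrals. Let $\Pi_0$ be the $L^2$ projection onto facetwise constants. We assume the following.
\begin{itemize}
\item[(A1)] On each macro-face $F$, $\|\zeta-\Pi_0\zeta\|_F\le\frac12\|\zeta\|_F$ for all affine functions $\zeta$.
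\item[(A2)] The Darcy velocity space is the Raviart-Thomas space $\mathbb{RT}_k\cap\bV_D$ for some $k\ge0$. The Darcy pressure and the multiplier are discontinuous piecewise polynomials of degree $k$.
\item[(A3)] The Stokes velocity space $\bV_{S,h}\subset\bV_S$ contains all continuous piecewise quadratic fields in $\bV_S$. The Stokes pressure space is a direct sum of spaces $Q_{i,h}\subset L^2(\Omega_i)$ containing the constants. With $\bar q$ the mean of $q$ on $\Omega_i$,
\[
\gamma_0\|q-\bar q\|_{\Omega_i}\le\sup_{\bv\in\bV_{S,h}\cap\mathbf H_0^1(\Omega_i)}\frac{(\dv\bv,q)_{\Omega_i}}{\|\nabla\bv\|_{\Omega_i}}\qquad\forall\,q\in Q_{i,h}.
\]
\end{itemize}
Assumption (A1) holds if the facets refine the uniform subdivision of $F$ into $2^{d-1}$ similar pieces, and also if $h/H_F$ is below a uniform constant. It implies that $F$ is not a single facet. The inequality in (A3) is ordinary Stokes stability on each subdomain. If the subdomains are the components of $\Omega_S$ and $\Omega_D$, the Taylor-Hood pair with $k=0$ is the discretization of \cite{HKMW}.

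\emph{From now on $\bV,Q,\Lambda,Y$ denote either the continuous or the discrete spaces, and all statements cover both cases unless noted.} We let $\Pi$ be the $L^2(\Gamma)$ projection onto $\Lambda$, and we write
\[
[\bv]=\Pi T_S\bv+T_D\bv\in\Lambda .
\]
In the continuous case $h=0$ and $\Pi=I$.

We now define the norms. Put $\omega=\omega_i$ on $\Omega_i$, where $\omega_i=\mu_i^{-1}$ for a Stokes subdomain and $\omega_i=K_iH_i^{-2}$ for a Darcy subdomain. On a macro-face $F$ between a Stokes subdomain $\Omega_i$ and a Darcy subdomain $\Omega_j$, put
\begin{equation}\label{eq:r}
\ell_F=\sqrt{\mu_iK_j},\qquad \delta_F=\min\{\ell_F,H_j\},\qquad r=K_j^{-1}\max\{\delta_F,h\}.
\end{equation}
Thus $r=\sqrt{\mu/K}$ whenever $h\le\ell_F\le H_j$. Define
\begin{align}
\|\bv\|_{\bV}^2&=a(\bv,\bv)+\|\omega^{-1/2}\dv\bv_D\|_{\Omega_D}^2+\|r^{1/2}\Pi T_S\bv\|_\Gamma^2+\|r^{1/2}T_D\bv\|_\Gamma^2,\label{eq:normV}\\
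\|y\|_0^2&=\|\omega^{1/2}q\|_\Omega^2+\|r^{-1/2}\phi\|_\Gamma^2,\qquad
|y|_B=\sup_{\bv\in\bV}\frac{b(\bv,y)}{\|\bv\|_{\bV}}.\label{eq:norm0}
\end{align}
By Korn's inequality, the assumption on rigid motions and (A1), $\bV$ is a Hilbert space under \eqref{eq:normV}. We write $\|\cdot\|_{0'}$ for the norm dual to $\|\cdot\|_0$. The Cauchy-Schwarz inequality and $|\dv\bv|^2\le d|\be(\bv)|^2$ give
\begin{equation}\label{eq:cont}
0\le a(\bv,\bv)\le\|\bv\|_{\bV}^2,\qquad \|\omega^{-1/2}\dv\bv\|_\Omega\le\sqrt2\,\|\bv\|_{\bV},\qquad |y|_B\le\sqrt2\,\|y\|_0 .
\end{equation}

The \emph{owner} of the face $F$ in \eqref{eq:r} is $\Omega_i$ if $\ell_F<H_j$, and $\Omega_j$ otherwise. It is the neighbor with the larger weight $\omega$. Let $\Gamma_i$ be the union of the faces owned by $\Omega_i$. We call a subdomain \emph{floating} if it has no natural boundary face. With $\chi$ denoting indicator functions, the coarse space is
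\[
Z=\operatorname{span}\{z_i:\Omega_i\text{ is floating}\},\qquad z_i=(\chi_{\Omega_i},\chi_{\Gamma_i})\in Y.
\]
The pressures and the multiplier are measured by
\begin{equation}\label{eq:normY}
\|y\|_Y^2=\min_{z\in Z}\big(\|y-z\|_0^2+|z|_B^2\big).
\end{equation}
If no subdomain floats, this is the weighted $L^2$ norm $\|y\|_0$.

\subsection{Abstract framework}
Let $R:\bV\to\bV'$ and $S_0:Y\to Y'$ be the operators of the inner products of $\|\cdot\|_{\bV}$ and $\|\cdot\|_0$. Let $m=\dim Z$, and let $P:\mathbb R^m\to Z$ map coefficients to the corresponding combination of the $z_i$. The Gram matrix of $|\cdot|_B$ on $Z$ is
\begin{equation}\label{eq:G}
G=P'BR^{-1}B'P,
\end{equation}
and $G^+$ denotes its pseudoinverse. Finally, let $Y_0=\ker B'$. The next result combines Brezzi's theorem with the standard two-level argument \cite{TW}.

\begin{theorem}\label{thm:abstract}
Suppose that \eqref{eq:cont} holds and that
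\begin{align}
\|\bv\|_{\bV}^2&\le C_a\,a(\bv,\bv)&&\forall\,\bv\in\ker B,\label{eq:Ca}\\
\min_{z\in Z}\|y-z\|_0&\le C_b\,|y|_B&&\forall\,y\in Y.\label{eq:Cb}
\end{align}
Then $Y_0\subset Z$, and $\bW=\bV\times(Y/Y_0)$ is a Hilbert space with norm $(\|\bv\|_{\bV}^2+\|y\|_Y^2)^{1/2}$. The operator $\cA:\bW\to\bW'$ is an isomorphism, $\|\cA\|\le1+\sqrt3$, and $\|\cA^{-1}\|$ is bounded in terms of $C_a$ and $C_b$ alone. The Riesz map $\bW'\to\bW$ is $\operatorname{diag}(R^{-1},\,S_0^{-1}+PG^+P')$.
\end{theorem}

\begin{proof}
The inclusion $Y_0\subset Z$ follows from \eqref{eq:Cb}. Since $|\cdot|_B$ is a norm on the finite-dimensional space $Z/Y_0$, formula \eqref{eq:normY} defines a Hilbert norm on $Y/Y_0$ that induces the quotient topology.

For every $z\in Z$ we have $|y|_B\le\sqrt2\|y-z\|_0+|z|_B$, so $|y|_B\le\sqrt3\|y\|_Y$. If $z$ attains the minimum in \eqref{eq:Cb}, then $|z|_B\le|y|_B+\sqrt2\|y-z\|_0$, and hence
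\[
\|y\|_Y^2\le\big(C_b^2+(1+\sqrt2C_b)^2\big)|y|_B^2 .
\]
Thus $a$ and $b$ are bounded, $a$ is coercive on $\ker B$, and $b$ satisfies the inf-sup condition. Brezzi's theorem \cite{BBF} gives the isomorphism, with an inverse bounded in terms of these constants.

For $l\in Y'$ vanishing on $Y_0$, the squared dual norm is
\[
\sup_{y_1\in Y,\ z\in Z}\frac{(l(y_1)+l(z))^2}{\|y_1\|_0^2+|z|_B^2}=\langle l,S_0^{-1}l\rangle+(P'l)^TG^+(P'l),
\]
which identifies the Riesz map.
\end{proof}

\section{Well-posedness and preconditioning}\label{sec:wp}
We verify \eqref{eq:Ca} and \eqref{eq:Cb}. Every construction takes place on one subdomain or on the two macro-elements adjacent to one face. For this reason the boundary conditions next to $\Gamma$, the corners of $\Gamma$, and the number of subdomains do not affect the constants.

\subsection{Well-posedness of the Stokes-Darcy problem}
The basic tool is an operator that replaces a function on a macro-face by a sum of bumps with the same local masses.

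\begin{lemma}[Averaging on a face]\label{lem:J}
Let $F$ be a face of a macro-element $M$, let $0<\delta\lesssim H_F$, and put $\varrho=\max\{\delta,h\}$. There is a linear map $J:L^2(F)\to H^1(M)$ such that $J\phi$ vanishes on $\partial M\setminus F$, is continuous and piecewise quadratic in the discrete case, and satisfies $\int_FJ\phi=\int_F\phi$. If $J^*$ is the $L^2(F)$ adjoint of $\phi\mapsto(J\phi)|_F$, then
\begin{align}
\|\varrho^tJ\phi\|_F+\|\varrho^{t+1/2}\nabla J\phi\|_M+\|\varrho^tJ^*\phi\|_F&\lesssim\|\varrho^t\phi\|_F,\qquad t=\pm\tfrac12,\label{eq:J1}\\
\|\varrho^{-1/2}(w-J^*w)\|_F&\lesssim|w|_{1/2,F}.\label{eq:J2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a partition of $F$.} In the continuous case let $s=\delta$. In the discrete case let $s=\delta+\hat h$, where $\hat h$ is continuous and piecewise linear on $M$, and its value at a vertex is the largest diameter of an element in $M$ containing that vertex. By shape regularity, $s\simeq\varrho$, the values of $s$ on touching elements are comparable, and $s$ is $L$-Lipschitz on $M$ with $1\le L\lesssim1$.

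Subdivide $F$ repeatedly into $2^{d-1}$ similar simplices of half the size. Stop at a simplex $\sigma$ as soon as its diameter satisfies $d_\sigma\le(2L)^{-1}\min_\sigma s$. Since $s\ge\delta$, this gives a finite partition of $F$. If $\sigma\ne F$, its parent violated the stopping rule, so $\max_\sigma s\le6Ld_\sigma$. If $\sigma=F$, then $s\lesssim H_F=d_\sigma$. In both cases $s\simeq d_\sigma$ on $\sigma$.

\emph{Step 2: one bump for each $\sigma$.} Let $x_\sigma$ be the barycenter of $\sigma$. There is a uniform $c\in(0,1]$ such that the ball of radius $cd_\sigma$ about $x_\sigma$ does not meet $\partial M\setminus F$. On the part of this ball in $M$ we have $|s-s(x_\sigma)|\le s(x_\sigma)/2$. Consider the cone
\[
\varphi(x)=\max\{0,\,1-|x-x_\sigma|/(cd_\sigma)\}.
\]
In the continuous case take $\tilde\psi=\varphi$. In the discrete case there are two possibilities.
\begin{itemize}
\item Some mesh vertex on $F$ lies within distance $cd_\sigma/2$ of $x_\sigma$. Let $\tilde\psi$ be the piecewise linear nodal interpolant of $\varphi$. Its Lipschitz constant is $\lesssim d_\sigma^{-1}$, and it is at least $1/2$ at that vertex. It is supported on elements having a vertex in the ball.
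\item There is no such vertex. Then a facet $e\subset F$ containing $x_\sigma$ has $cd_\sigma/2\le h_e\lesssim d_\sigma$. It has an edge not contained in $\partial F$: this is $e$ itself if $d=2$, and for $d=3$ such an edge exists because $e\neq F$. Let $\tilde\psi$ be the product of the hat functions of the two endpoints of that edge.
\end{itemize}
In all cases $\tilde\psi$ vanishes on $\partial M\setminus F$ and $\int_F\tilde\psi\gtrsim|\sigma|$. So a multiple $\psi_\sigma$ of $\tilde\psi$ satisfies
\[
\int_F\psi_\sigma=|\sigma|,\qquad0\le\psi_\sigma\lesssim1,\qquad|\nabla\psi_\sigma|\lesssim d_\sigma^{-1},
\]
and on its support $s(x)\simeq d_\sigma$ and $|x-x_\sigma|\lesssim d_\sigma$. If $x\in\operatorname{supp}\psi_\sigma$, then $\sigma$ lies in a ball of radius $\lesssim s(x)$ about $x$, and $|\sigma|\gtrsim s(x)^{d-1}$. As the simplices $\sigma$ do not overlap, each $x$ belongs to a uniformly bounded number of supports.

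\emph{Step 3: the estimates.} Let $J\phi=\sum_\sigma\bar\phi_\sigma\psi_\sigma$, where $\bar\phi_\sigma$ is the mean of $\phi$ on $\sigma$. This preserves the integral over $F$. By bounded overlap, the squares of the first two terms in \eqref{eq:J1} are
\[
\lesssim\sum_\sigma d_\sigma^{2t+d-1}\bar\phi_\sigma^2\lesssim\|\varrho^t\phi\|_F^2 .
\]
The bound for $J^*$ follows by duality from the bound for $J$ with exponent $-t$. For $x\in\sigma$ we have $J^*w(x)=|\sigma|^{-1}\int_F\psi_\sigma w$, so Jensen's inequality gives
\[
|w(x)-J^*w(x)|^2\le\frac1{|\sigma|}\int_F\psi_\sigma(x')|w(x)-w(x')|^2dx'\lesssim d_\sigma\int_F\frac{|w(x)-w(x')|^2}{|x-x'|^d}\,dx'.
\]
Dividing by $\varrho(x)\simeq d_\sigma$ and integrating proves \eqref{eq:J2}.
\end{proof}

For $F\subset\Gamma$, the projection $\Pi$ commutes with facetwise constant weights, and \eqref{eq:poinc} gives
\begin{equation}\label{eq:Pi}
\|\varrho^{-1/2}(w-\Pi w)\|_F\lesssim|w|_{1/2,F}.
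\end{equation}
In the next three lemmas, $F\subset\Gamma$ is a macro-face, $M_S$ and $M_D$ are the adjacent macro-elements, $\mu$ and $K$ are their coefficients, and $H\simeq H_F$ is the diameter of the subdomain containing $M_D$.

The first lemma is a variant of the discrete extension theorem in \cite{AGS}. We include a short proof, based on Marini's relation \cite{Marini} between Raviart-Thomas and Crouzeix-Raviart elements.

\begin{lemma}[Darcy lifting]\label{lem:lift}
Let $\xi\in\Lambda$ be supported in $F$. Suppose that $\|h^{1/2}\xi\|_F\le\nu$ and that $|(\xi,w)_F|\le\nu|w|_{1/2,F}$ for all $w\in H^{1/2}(F)$. Then there is $\bv_D\in\bV_D$, supported in $M_D$, with $\dv\bv_D=0$, $T_D\bv=\xi$ and $\|\bv_D\|_{M_D}\lesssim\nu$.
\end{lemma}

\begin{proof}
Taking $w=1$ shows that $\xi$ has zero mean. In the continuous case, let $w\in H^1(M_D)/\mathbb R$ solve $(\nabla w,\nabla w')_{M_D}=(\xi,w')_F$ for all $w'\in H^1(M_D)$. By \eqref{eq:korn}, the field $\bv_D=\nabla w$, extended by zero, has the stated properties.

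In the discrete case, solve the same problem with data $\Pi_0\xi$ in the Crouzeix-Raviart space on $M_D$, and let $\bv_0=\nabla_hw$ be the elementwise gradient. Testing with the basis function of each facet shows that $\bv_0$ has continuous normal components, and that its normal trace is $\Pi_0\xi$ on $F$ and zero on $\partial M_D\setminus F$. So $\bv_0$ is a divergence-free field in $\mathbb{RT}_0$. The continuous piecewise linear function $\tilde w$ obtained by averaging $w$ at the vertices satisfies the standard estimate \cite{KP}
\[
\|\nabla\tilde w\|_{M_D}+\|h^{-1/2}(w-\tilde w)\|_F\lesssim\|\nabla_hw\|_{M_D}.
\]
With \eqref{eq:poinc} and \eqref{eq:korn} we obtain
\[
\|\bv_0\|_{M_D}^2=(\Pi_0\xi,w-\tilde w)_F+(\xi,\Pi_0\tilde w-\tilde w)_F+(\xi,\tilde w)_F\lesssim\nu\|\bv_0\|_{M_D}.
\]
If $k\ge1$, the remainder $\xi-\Pi_0\xi$ has zero mean on each facet $e\subset F$. It is therefore the normal trace on $e$ of a divergence-free $\mathbb{RT}_k$ field on the adjacent element, with zero normal trace on the other facets. By scaling, this field can be chosen with norm $\lesssim h_e^{1/2}\|\xi\|_e$. Adding these fields to $\bv_0$ completes the proof.
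\end{proof}

The next lemma shows that the energy and the constraints control each Robin term separately.

\begin{lemma}[Control of the normal traces]\label{lem:coer}
For all $\bv\in\bV$,
\begin{equation}\label{eq:trace}
\|r^{1/2}T_D\bv\|_F^2\lesssim\mu\|\be(\bv_S)\|_{M_S}^2+K^{-1}\big(\|\bv_D\|_{M_D}^2+H^2\|\dv\bv_D\|_{M_D}^2\big)+\|r^{1/2}[\bv]\|_F^2.
\end{equation}
Consequently, there is a uniform $C_a\ge1$ such that
\begin{equation}\label{eq:strong}
\|\bv\|_{\bV}^2\le C_a\big(a(\bv,\bv)+\|B\bv\|_{0'}^2\big)\qquad\forall\,\bv\in\bV.
\end{equation}
\end{lemma}

\begin{proof}
On $F$ put $g=T_D\bv$ and $w=-T_S\bv$, so that $g=\Pi w+[\bv]$. Let
\[
X_D=\|\bv_D\|_{M_D}+H\|\dv\bv_D\|_{M_D},\qquad X_S=\|\be(\bv_S)\|_{M_S}.
\]

\emph{Step 1.} We claim that for every $\delta\in(0,H]$, with $\varrho=\max\{\delta,h\}$,
\begin{equation}\label{eq:interp}
\|\varrho^{1/2}g\|_F\lesssim X_D+\|\varrho^{1/2}[\bv]\|_F+\delta|w|_{1/2,F}.
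\end{equation}
Apply Lemma~\ref{lem:J} on $M_D$. For $\phi\in L^2(F)$, the zero extension of $J\phi$ is admissible in \eqref{eq:green}. By the Friedrichs inequality and \eqref{eq:J1},
\[
(J^*g,\phi)_F=(\bv_D,\nabla J\phi)_{M_D}+(\dv\bv_D,J\phi)_{M_D}\lesssim X_D\|\nabla J\phi\|_{M_D}\lesssim X_D\|\varrho^{-1/2}\phi\|_F .
\]
Hence $\|\varrho^{1/2}J^*g\|_F\lesssim X_D$. Now write
\[
g=J^*g+(I-J^*)[\bv]+g_1,\qquad g_1=(w-J^*w)-(I-J^*)(w-\Pi w).
\]
By \eqref{eq:J1}, \eqref{eq:J2} and \eqref{eq:Pi},
\[
\|\varrho^{1/2}(I-J^*)[\bv]\|_F\lesssim\|\varrho^{1/2}[\bv]\|_F,\qquad\|\varrho^{-1/2}g_1\|_F\lesssim|w|_{1/2,F}.
\]
Where $h\le\delta$ we have $\varrho^{1/2}=\delta\varrho^{-1/2}$, so these bounds prove \eqref{eq:interp} for that part of $F$. On the remaining facets $\varrho=h$, and the discrete trace inequality gives $\|h^{1/2}g\|_F\lesssim\|\bv_D\|_{M_D}$. This proves the claim.

\emph{Step 2.} We bound $|w|_{1/2,F}$ without using any boundary condition on $\bv_S$. Since $\bn_S$ is constant on $F$, \eqref{eq:korn} provides an affine $\zeta$ with
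\[
|w-\zeta|_{1/2,F}+H^{-1/2}\|w-\zeta\|_F\lesssim X_S.
\]
By scaling and (A1), $|\zeta|_{1/2,F}\lesssim H^{-1/2}\|\zeta\|_F\le2H^{-1/2}\|\Pi\zeta\|_F$. Since $\Pi w=g-[\bv]$, it follows that
\begin{equation}\label{eq:w}
H|w|_{1/2,F}\lesssim HX_S+H^{1/2}\|g\|_F+H^{1/2}\|[\bv]\|_F .
\end{equation}
Use \eqref{eq:interp} with $\delta=\theta H$, where $0<\theta\le1$. Then $\theta H\le\varrho\le H$, and \eqref{eq:w} gives
\[
\theta^{1/2}H^{1/2}\|g\|_F\lesssim X_D+HX_S+H^{1/2}\|[\bv]\|_F+\theta H^{1/2}\|g\|_F .
\]
For a sufficiently small uniform $\theta$, the last term can be absorbed. We insert the resulting bound on $\|g\|_F$ in \eqref{eq:w} and multiply by $\delta_F/H\le1$ to get
\[
\delta_F|w|_{1/2,F}\lesssim X_D+\delta_FX_S+\delta_F^{1/2}\|[\bv]\|_F .
\]

\emph{Step 3.} Insert this bound in \eqref{eq:interp} with $\delta=\delta_F$, square, and divide by $K$. Since $r=\varrho/K$ and $\delta_F^2/K\le\mu$, we obtain \eqref{eq:trace}. Because $\dv\bv_D$ is an admissible Darcy pressure and $[\bv]\in\Lambda$,
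\[
\|\omega^{-1/2}\dv\bv_D\|_{\Omega_D}^2+\|r^{1/2}[\bv]\|_\Gamma^2\le\|B\bv\|_{0'}^2.
\]
Summing \eqref{eq:trace} over $F$ and using $\Pi T_S\bv=[\bv]-T_D\bv$ gives \eqref{eq:strong}.
\end{proof}

Conversely, any flux jump can be realized at a cost given by its weighted $L^2$ norm. When the permeability is small, the fluid carries the local averages of the jump and the porous medium carries its oscillations.

\begin{lemma}[Realization of a flux jump]\label{lem:jump}
Let $g\in\Lambda$ be supported in $F$, and let $\Omega_o$ be the owner of $F$. There is $\bv\in\bV$, supported in $M_S\cup M_D$, such that
\[
[\bv]=g,\qquad \dv\bv=0\ \text{ outside }\Omega_o,\qquad\int_{\Omega_o}\dv\bv=\int_Fg,\qquad\|\bv\|_{\bV}\lesssim\|r^{1/2}g\|_F .
\]
\end{lemma}

\begin{proof}
Suppose first that the Stokes subdomain owns $F$, so that $\delta_F^2=\mu K$. Apply Lemma~\ref{lem:J} on $M_S$ with $\delta=\delta_F$, and set $\bv_S=(Jg)\bn$, where $\bn$ is the constant vector $\bn_S|_F$. This field vanishes on the other faces of $M_S$, so its zero extension belongs to $\bV_S$ and $T_t\bv=\mathbf 0$ on all of $\Gamma$. Also $\int_{M_S}\dv\bv_S=\int_Fg$. By \eqref{eq:J1} and $\delta_F\le\varrho$,
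\[
\mu\|\nabla\bv_S\|_{M_S}^2+\|r^{1/2}\Pi T_S\bv\|_F^2\le K^{-1}\big(\|\varrho\nabla Jg\|_{M_S}^2+\|\varrho^{1/2}Jg\|_F^2\big)\lesssim\|r^{1/2}g\|_F^2 .
\]
The remainder $\xi=g-\Pi Jg$ satisfies $\|\varrho^{1/2}\xi\|_F\lesssim\|\varrho^{1/2}g\|_F$. By \eqref{eq:J1}, \eqref{eq:J2} and \eqref{eq:Pi},
\[
|(\xi,w)_F|=|(g,w-J^*w)_F+(Jg,w-\Pi w)_F|\lesssim\|\varrho^{1/2}g\|_F\,|w|_{1/2,F}.
\]
Lemma~\ref{lem:lift} now gives a divergence-free $\bv_D$ with $T_D\bv=\xi$ and $K^{-1}\|\bv_D\|_{M_D}^2\lesssim\|r^{1/2}g\|_F^2$. The pair $(\bv_S,\bv_D)$ has all the required properties.

Suppose next that the Darcy subdomain owns $F$, so that $r=H/K$. Let $\bm\theta_F$ be the $\mathbb{RT}_0$ field on the simplex $M_D$ with normal trace one on $F$ and zero on the other faces. It satisfies $|\bm\theta_F|+H|\dv\bm\theta_F|\lesssim1$. By \eqref{eq:poinc}, Lemma~\ref{lem:lift} applies to $g-\bar g_F$ with $\nu\lesssim H^{1/2}\|g\|_F$. Let $\bv_D$ be the sum of this lifting and $\bar g_F\bm\theta_F$, and let $\bv_S=\mathbf 0$. Then the three identities hold, and $\|\bv\|_{\bV}^2\lesssim K^{-1}H\|g\|_F^2$.
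\end{proof}

\begin{lemma}[Inf-sup condition modulo the coarse space]\label{lem:infsup}
Inequality \eqref{eq:Cb} holds with a uniform constant $C_b$.
\end{lemma}

\begin{proof}
Fix $y=(q,\phi)$, and let $c_i$ be the mean of $q$ on $\Omega_i$. For a union $U$ of macro-elements, let $|y|_{B,U}$ be the supremum in \eqref{eq:norm0} restricted to fields vanishing outside $U$. We use the subdomains $\Omega_i$ and the pairs $U_F=M_S\cup M_D$ for $F\subset\Gamma$. Each macro-element lies in at most $d+2$ of these sets. For each of them choose $\bv_U$, supported in $U$, with $b(\bv_U,y)=\|\bv_U\|_{\bV}^2=|y|_{B,U}^2$. The squared norm \eqref{eq:normV} is a sum of contributions from single macro-elements, so $\|\sum_U\bv_U\|_{\bV}^2\le(d+2)\sum_U\|\bv_U\|_{\bV}^2$. Testing with this sum yields
\begin{equation}\label{eq:sum}
\sum_i|y|_{B,\Omega_i}^2+\sum_{F\subset\Gamma}|y|_{B,U_F}^2\le(d+2)|y|_B^2 .
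\end{equation}

\emph{Step 1: pressures.} We have
\begin{equation}\label{eq:s1}
\omega_i^{1/2}\|q-c_i\|_{\Omega_i}\lesssim|y|_{B,\Omega_i}.
\end{equation}
On a Stokes subdomain this follows from \eqref{eq:bog} or (A3), because fields in $\mathbf H_0^1(\Omega_i)$ contribute no interface terms. On a Darcy subdomain, take the field that \eqref{eq:bog} assigns to $q-c_i$, or its canonical Raviart-Thomas interpolant in the discrete case. It has divergence $q-c_i$ and zero normal trace on $\partial\Omega_i$, and $\|\bv\|_{\bV}^2\lesssim\omega_i^{-1}\|q-c_i\|_{\Omega_i}^2$. This gives \eqref{eq:s1}.

\emph{Step 2: the multiplier.} Let $\Omega_o$ own $F$, and apply Lemma~\ref{lem:jump} to $g=r^{-1}(\phi-c_o)\chi_F$. Then
\[
b(\bv,y)=\|r^{-1/2}(\phi-c_o)\|_F^2-(\dv\bv,q-c_o)_{\Omega_o},\qquad\|\bv\|_{\bV}\lesssim\|r^{-1/2}(\phi-c_o)\|_F .
\]
With \eqref{eq:cont} and \eqref{eq:s1} we conclude that
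\begin{equation}\label{eq:s2}
\|r^{-1/2}(\phi-c_o)\|_F\lesssim|y|_{B,U_F}+|y|_{B,\Omega_o}.
\end{equation}
Together, \eqref{eq:sum}, \eqref{eq:s1} and \eqref{eq:s2} give $\|y-\sum_{i=1}^Nc_iz_i\|_0\lesssim|y|_B$.

\emph{Step 3: subdomains that do not float.} On a face owned by a Stokes subdomain, $r^{-1}\le K/\ell_F=\ell_F/\mu$ and $\ell_F\lesssim H_F$. On a face owned by a Darcy subdomain $\Omega_i$, $r^{-1}=K_i/H_i$. Thus
\begin{equation}\label{eq:zi}
r^{-1}\lesssim\omega_iH_i\ \text{ on }\Gamma_i,\qquad\text{and so}\qquad\|z_i\|_0^2\simeq\omega_iH_i^d .
\end{equation}
Let $\Omega_i$ have a natural boundary face $F$, with outer normal $\bn$. On the adjacent macro-element take $\bv=(J1)\bn$ with $\delta=H_F$ in the Stokes case, and $\bv=\bm\theta_F$ in the Darcy case. The zero extension lies in $\bV$, contributes no interface terms, and satisfies
\[
\int_{\Omega_i}\dv\bv=|F|,\qquad\|\bv\|_{\bV}^2\lesssim\omega_i^{-1}H_i^{d-2}.
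\]
From $c_i|F|=-b(\bv,y)-(\dv\bv,q-c_i)_{\Omega_i}$, \eqref{eq:s1} and \eqref{eq:zi} we get $\|c_iz_i\|_0\lesssim|y|_{B,\Omega_i}$. The $z_i$ have disjoint supports. By \eqref{eq:sum}, the terms belonging to non-floating subdomains may therefore be dropped from $\sum_ic_iz_i$. What remains lies in $Z$.
\end{proof}

We can now state the main result.

\begin{theorem}[Uniform well-posedness]\label{thm:main}
Consider the continuous problem, or a discretization satisfying (A1)--(A3), with any labeling of the boundary faces. Let
\[
\bW=\begin{cases}\bV\times Q\times\Lambda&\text{if }\Gamma_S^N\cup\Gamma_D^N\ne\emptyset,\\
\bV\times\big((Q\times\Lambda)/\operatorname{span}\{(1,1)\}\big)&\text{otherwise},\end{cases}
\]
be normed by \eqref{eq:normV} and \eqref{eq:normY}. Then $\cA:\bW\to\bW'$ is an isomorphism, and
\[
\|\cA\|_{\mathcal L(\bW,\bW')}\le1+\sqrt3,\qquad\|\cA^{-1}\|_{\mathcal L(\bW',\bW)}\le C
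\]
with a uniform constant $C$. In particular, $C$ is independent of all $\mu_i$, $K_i$ and $\beta_\tau$, of the boundary conditions, of the number and sizes of the subdomains, and of the mesh size.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:coer} and \ref{lem:infsup} verify the hypotheses of Theorem~\ref{thm:abstract}. It remains to identify $Y_0$. Since $Y_0\subset Z$, any $z\in Y_0$ has the form $\sum_ic_iz_i$, with $c_i=0$ on the non-floating subdomains.

Let $\Omega_i$ and $\Omega_j$ share a macro-face $F$. There is $\bv\in\bV$, supported in the two adjacent macro-elements, with total flux one out of $\Omega_i$ and into $\Omega_j$ through $F$, and no flux through other faces. On a Darcy side, use a multiple of $\bm\theta_F$. On a Stokes side, use the normal of $F$ times a bubble of $F$, which in the discrete case is the quadratic bubble of a mesh edge in $F$ not contained in $\partial F$. Then $0=b(\bv,z)=c_j-c_i$.

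As $\Omega$ is connected, all $c_i$ are equal. They vanish if there is a natural boundary face. Otherwise $z$ is a multiple of $\sum_iz_i=(1,1)$, which belongs to $Y_0$ by the divergence theorem.
\end{proof}

\begin{remark}
By \eqref{eq:trace}, the Robin terms in \eqref{eq:normV} are bounded by the other terms whenever $[\bv]=0$. In the setting of \cite{HKMW}, our velocity norm is therefore uniformly equivalent to theirs on fields that conserve mass across $\Gamma$.
\end{remark}

\begin{remark}
For a fixed geometry one may take the components of $\Omega_S$ and $\Omega_D$ as subdomains. The constant then depends on their shapes through $n_0$, $\gamma_0$ and $\mathcal T_H$. For a family of geometries, such as a channel with a growing number of inclusions, one keeps $n_0$ bounded by cutting large components into several subdomains. Assumption (A3) then requires that the discrete Stokes pressure be allowed to jump across the cuts.
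\end{remark}

The interface in \cite{HKMW} is a subset of $\mathbb R^{d-1}$. The following example shows that the theorem there does not extend to polygonal interfaces with the same norms.

\begin{example}[Fractional norms at a corner]\label{ex:corner}
Let $\Omega_D=(0,1)^2$ and $\Omega_S=(-1,2)^2\setminus\overline\Omega_D$, with constant coefficients. Let $\ell=\sqrt{\mu K}<1/2$ and $\beta_\tau=\alpha_{\rm BJS}\mu/\ell$, with $\alpha_{\rm BJS}>0$ fixed. In this example constants may depend on $\alpha_{\rm BJS}$. The squared velocity and multiplier norms of \cite{HKMW} are
\[
\|\bv\|_*^2=\mu\|\bv_S\|_{H^1}^2+\beta_\tau\|T_t\bv\|_\Gamma^2+K^{-1}\|\bv_D\|_{H(\operatorname{div})}^2,\qquad
\|\phi\|_*^2=\mu^{-1}\|\phi\|_{H^{-1/2}(\Gamma)}^2+K\|\phi\|_{H^{1/2}(\Gamma)}^2.
\]
Take $q=0$ and $\phi(x)=\ell^{-1}\max\{0,1-|x|/\ell\}$. Then $\int_\Gamma\phi=1$, $\|\phi\|_\Gamma\lesssim\ell^{-1/2}$ and $\|\phi\|_{H^1(\Omega_D)}\lesssim\ell^{-1}$. Green's formula gives $|\langle T_D\bv,\phi\rangle|\lesssim\mu^{-1/2}\|\bv\|_*$.

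Let $O_\ell$ be the disc of radius $\ell$ about the origin. A constant vector whose tangential components vanish on both edges at this corner is zero. Compactness on $\Omega_S\cap O_1$ and scaling therefore give
\[
\ell^{-1}\|\bv_S\|_{\Gamma\cap O_\ell}^2\lesssim\|\nabla\bv_S\|_{\Omega_S\cap O_\ell}^2+\ell^{-1}\|T_t\bv\|_{\Gamma\cap O_\ell}^2\lesssim\mu^{-1}\|\bv\|_*^2 .
\]
Hence $|b(\bv,(0,\phi))|\lesssim\mu^{-1/2}\|\bv\|_*$ for all $\bv$.

On the other hand, the function
\begin{equation}\label{eq:log}
\psi(x)=\max\{0,-\log(|x|+\ell)\}
\end{equation}
satisfies $\|\psi\|_{H^1(\Omega_D)}^2\lesssim\log(1/\ell)$ and $(\phi,\psi)_\Gamma\ge\log(1/(2\ell))$, and its mean over $\Gamma$ is bounded. Testing $\phi-c$ with $\psi$ minus this mean shows that $\inf_{c\in\mathbb R}\|\phi-c\|_*\gtrsim\mu^{-1/2}\log^{1/2}(1/\ell)$ for small $\ell$. The inf-sup constant in these norms is thus $\mathcal O(|\log(\mu K)|^{-1/2})$ as $\mu K\to0$, even after the constants are factored out.
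\end{example}

\subsection{Preconditioning}
The norm \eqref{eq:normV} does not couple $\bv_S$ and $\bv_D$. Thus $R=\operatorname{diag}(R_S,R_D)$ with
\[
R_S=-\dv2\mu\be+T_t'\beta_\tau T_t+(\Pi T_S)'\,r\,(\Pi T_S),\qquad
R_D=K^{-1}I-\nabla K^{-1}H^2\dv{}+T_D'\,r\,T_D,
\]
where now $H=H_j$ on each Darcy subdomain $\Omega_j$. Ordering the unknowns as $(\bu_S,\bu_D,p_S,p_D,\lambda)$, we define
\begin{equation}\label{eq:prec}
\cB_0=\operatorname{diag}\big(R_S,\ R_D,\ \mu^{-1}I,\ KH^{-2}I,\ r^{-1}I\big)^{-1},\qquad
\cB=\cB_0+\begin{pmatrix}0&0\\0&PG^+P'\end{pmatrix}.
\end{equation}
By Theorem~\ref{thm:abstract}, $\cB$ is the Riesz map of $\bW$. Theorem~\ref{thm:main} therefore gives the following.

\begin{theorem}\label{thm:cond}
Under the assumptions of Theorem~\ref{thm:main}, the condition number of $\cB\cA$ on $\bW$ satisfies $\kappa(\cB\cA)\lesssim1$.
\end{theorem}

In the configurations NN, NE$^*$ and EN$^*$ of \cite{HKMW}, both subdomains have a natural boundary face, so $\cB=\cB_0$. In the configurations NE, EN and EE the correction has rank one.

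\subsection{Robustness of the discrete preconditioner}
Since $\Pi$ acts facet by facet, the five blocks in \eqref{eq:prec} are sparse matrices assembled from element and facet integrals. For $k=0$ the multiplier block is diagonal.

\begin{remark}[Inexact blocks]
Suppose that $R^{-1}$ and $S_0^{-1}$ are replaced by spectrally equivalent symmetric operators, both in $\cB_0$ and in \eqref{eq:G}. The new coarse matrix is spectrally equivalent to $G$ and has the same kernel. The new preconditioner is thus spectrally equivalent to $\cB$, and Theorem~\ref{thm:cond} persists, with a bound that also depends on the equivalence constants.
\end{remark}

When the mesh does not resolve the length $\ell_F$, there is some freedom in the choice of the Robin weight.

\begin{proposition}\label{prop:weights}
Let $k=0$, and assume that $\bV_{S,h}$ contains the normal facet bubbles on $\Gamma$, which follows from (A3) if $d=2$. Then Theorems~\ref{thm:main} and \ref{thm:cond} remain true if $r$ is replaced everywhere by a facetwise constant $\tilde r$ with
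\[
\frac{\delta_F^2}{K\max\{\delta_F,h\}}\le\tilde r\le\frac{\max\{\delta_F,h\}}{K}.
\]
In particular, the mesh-independent weight $\tilde r=\min\{\sqrt{\mu/K},\,H/K\}$ is admissible.
\end{proposition}

\begin{proof}
The bounds \eqref{eq:cont} hold for any weight, and \eqref{eq:Ca} persists because $\tilde r\le r$. The two weights differ only on facets with $h>\delta_F$. There $\delta_F=\ell_F$, the Stokes subdomain is the owner, and $\tilde r\ge\mu/h$. Hence \eqref{eq:zi} still holds.

To prove Lemma~\ref{lem:jump} for $\tilde r$, split $g=g_1+g_2$, where $g_2$ is the restriction of $g$ to these facets. For $g_1$, the field already constructed suffices. For $g_2$, take $\bv_D=\mathbf 0$ and $\bv_S=\sum_eg_2|_e\,\varphi_e\bn$, where $\varphi_e$ is the bubble of the facet $e$, normalized to have mean one on $e$. Then $[\bv]=g_2$, $T_t\bv=\mathbf 0$, and
\[
\mu\|\nabla\bv_S\|_{M_S}^2\lesssim\mu\|h^{-1/2}g_2\|_F^2\le\|\tilde r^{1/2}g_2\|_F^2.
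\]
The proofs of Lemma~\ref{lem:infsup} and Theorem~\ref{thm:main} now apply unchanged.
\end{proof}

\section{MINRES convergence and deflation}\label{sec:minres}
We return to the weight \eqref{eq:r} and compare $\cB$ with its block diagonal part $\cB_0$.

\subsection{Convergence analysis}
Let $x_n$ be the MINRES iterates for a consistent discrete system $\cA x=l$ preconditioned by $\cB$, and let $\kappa=\kappa(\cB\cA)$. The standard estimate for two symmetric spectral intervals \cite[Section 3.1]{Greenbaum} reads
\[
\|l-\cA x_n\|_{\bW'}\le2\Big(\frac{\kappa-1}{\kappa+1}\Big)^{\lfloor n/2\rfloor}\|l-\cA x_0\|_{\bW'} .
\]
By Theorem~\ref{thm:cond}, the number of iterations needed for a given residual reduction is uniformly bounded. Plateaus of parameter-dependent length, as observed in \cite{HKMW} without deflation, cannot grow without bound. For $\cB_0$ the situation is as follows.

\begin{theorem}\label{thm:outliers}
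\textup{(i)} In the discrete case there is a uniform $c_0>0$ such that at most $m=\dim Z$ eigenvalues of $\cB_0\cA$ lie in $[-c_0,c_0]$. None of these is positive.

\textup{(ii)} If $m\ge1$ and there is a natural boundary face, then
\[
\kappa(\cB_0\cA)\simeq\eta^{-1},\qquad\eta=\min_{0\neq z\in Z}\frac{|z|_B^2}{\|z\|_0^2}.
\]
\end{theorem}

\begin{proof}
(i) Choose $c_0>0$ with $c_0<1/C_a$ and $c_0(1+c_0)<C_b^{-2}$. For $0<c\le c_0$, the matrix $\cA-c\cB_0^{-1}$ has the negative definite block $-cS_0$. The corresponding Schur complement $A-cR+c^{-1}B'S_0^{-1}B$ is positive definite by \eqref{eq:strong}. By Sylvester's law of inertia, exactly $\dim\bV$ eigenvalues of $\cB_0\cA$ exceed $c$. As this holds for every such $c$, no eigenvalue lies in $(0,c_0]$.

The matrix $\cA+c_0\cB_0^{-1}$ has the positive definite block $A+c_0R\le(1+c_0)R$. Its Schur complement is bounded above by $c_0S_0-(1+c_0)^{-1}BR^{-1}B'$. By \eqref{eq:Cb}, this is negative definite on the $S_0$-orthogonal complement of $Z$. So at least $\dim Y-m$ eigenvalues lie below $-c_0$.

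(ii) In this part, operator norms refer to $\bV\times Y$ with the norms $\|\cdot\|_{\bV}$ and $\|\cdot\|_0$. By \eqref{eq:cont} we have $\eta\le2$ and $\|\cA\|\lesssim1$, while \eqref{eq:strong} gives $\|\cA\|+\|\cA\|^2\ge1/C_a$. Hence $\kappa(\cB_0\cA)\simeq\|\cA^{-1}\|$.

From $\|y\|_0\le\|y-z\|_0+\eta^{-1/2}|z|_B$ for $z\in Z$, we get $\|y\|_0\lesssim\eta^{-1/2}\|y\|_Y$. Applying this inequality and its dual in Theorem~\ref{thm:main} yields $\|\cA^{-1}\|\lesssim\eta^{-1}$.

For the converse, let $z$ attain $\eta$ with $\|z\|_0=1$, and let $(\bu,y)=\cA^{-1}(0,S_0z)$. Then $\|B\bu\|_{0'}=1$ and $1=b(\bu,z)\le\eta^{1/2}\|\bu\|_{\bV}$. By \eqref{eq:strong},
\[
\|\cA^{-1}\|\ge|\langle S_0z,y\rangle|=|b(\bu,y)|=a(\bu,\bu)\ge(C_a\eta)^{-1}-1.
\]
Together with $\kappa(\cB_0\cA)\ge1$, this proves the lower bound.
\end{proof}

\subsection{Deflation technique}
The correction in \eqref{eq:prec} has the additive form used in \cite[Section 4.2]{HKMW}. The difference is the coarse matrix. There it is the Gram matrix of the block diagonal norm multiplied by $(\mu K)^{-1}$ in the NE case and by $\mu K$ in the EN case. Here it is \eqref{eq:G}, which needs no scaling parameter and costs one application of $R^{-1}$ per floating subdomain. If the subdomains are the components of $\Omega_S$ and $\Omega_D$, each application involves only one subdomain and its neighbors.

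To compare the two choices we determine $\eta$ for the continuous problem on
\[
\Omega_S=(-1,0)\times(0,1),\qquad\Omega_D=(0,1)^2,
\]
with these two subdomains and constant coefficients. In the NE case the natural boundary consists of the horizontal sides of $\Omega_S$. In the EN case it consists of the horizontal sides of $\Omega_D$.

\begin{proposition}\label{prop:eta}
Uniformly in $\mu,K>0$ and $\beta_\tau\ge0$,
\[
\eta\simeq\min\Big\{1,\frac1{\mu K}\Big\}\quad\textup{(NE)},\qquad\qquad
\eta\simeq\mu K\log\Big(1+\frac1{\mu K}\Big)\quad\textup{(EN)}.
\]
\end{proposition}

\begin{proof}
Let $\ell=\sqrt{\mu K}$. There is one floating subdomain $\Omega_i$, with coarse function $z$ and $\|z\|_0^2\simeq\omega_i$. Let $\Omega_n$ be the subdomain that does not own $\Gamma$. Whether or not $i=n$, the divergence theorem shows that $|b(\bv,z)|$ is the modulus of the total flux of $\bv|_{\Omega_n}$ through $\Gamma$. By \eqref{eq:r}, $r\lesssim\omega_n^{-1}$. Testing with a fixed smooth field on $\Omega_n$ that is normal to $\Gamma$, vanishes on the other sides and has nonzero flux gives
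\begin{equation}\label{eq:fixed}
|z|_B^2\gtrsim\omega_n .
\end{equation}
If $i=n$, then \eqref{eq:fixed} and $\eta\le2$ give $\eta\simeq1$. This covers NE with $\ell<\sqrt2$ and EN with $\ell\ge\sqrt2$.

In the NE case with $\ell\ge\sqrt2$ we have $\Omega_n=\Omega_S$. This subdomain has a no-slip side, so Korn's inequality and the trace inequality give $|z|_B^2\lesssim\mu^{-1}$. With \eqref{eq:fixed}, $\eta\simeq(\mu K)^{-1}$.

In the EN case with $\ell<\sqrt2$ we have $\Omega_n=\Omega_D$ and $r=\ell/K$. It suffices to show that $|z|_B^2\simeq K\log(2+1/\ell)$. Let $t=\min\{x_2,1-x_2\}$ and $w=t/(t+x_1+\ell)$. Then $w=0$ on $\Gamma_D^N$ and $|\nabla w|\lesssim(t+x_1+\ell)^{-1}$, so that
\[
\|w\|_{H^1(\Omega_D)}^2\lesssim\log(2+1/\ell),\qquad\|1-w\|_\Gamma^2\le2\ell .
\]
By \eqref{eq:green},
\[
\int_\Gamma T_D\bv=(T_D\bv,1-w)_\Gamma+(\bv_D,\nabla w)_{\Omega_D}+(\dv\bv_D,w)_{\Omega_D}\lesssim\big(K\log(2+1/\ell)\big)^{1/2}\|\bv\|_{\bV},
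\]
which is the upper bound. For $\ell\ge1/2$ the lower bound is \eqref{eq:fixed}. For $\ell<1/2$ take $\bv_S=\mathbf 0$ and $\bv_D=\operatorname{curl}\psi$, with $\psi$ from \eqref{eq:log}. This field is divergence free, and it belongs to $\bV_D$ because $\psi$ is Lipschitz and vanishes on the side $x_1=1$. Its flux through $\Gamma$ has modulus $\log(1/\ell)$, and
\[
K\|\bv\|_{\bV}^2=\|\nabla\psi\|_{\Omega_D}^2+\ell\|\partial_2\psi\|_\Gamma^2\lesssim\log(1/\ell).
\]
Hence $|z|_B^2\gtrsim K\log(1/\ell)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:outliers} and Proposition~\ref{prop:eta} show that the coarse correction cannot be omitted in either case. The logarithm comes from the points where $\Gamma$ meets the pressure boundary. Suppose that in the EN case $G$ were replaced by the power law $\mu K\|z\|_0^2$. The squared norm of $z$ associated with the modified preconditioner would then be $\lesssim K$, whereas $|z|_B^2\simeq K|\log(\mu K)|$ for small $\mu K$. The norm of the preconditioned operator would grow at least like $|\log(\mu K)|^{1/2}$.
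\end{remark}

\section{Conclusions}\label{sec:concl}
Separate Robin terms for the two velocities allow the Stokes-Darcy multiplier to be measured in $L^2(\Gamma)$. With one coarse function per floating subdomain, this gives uniform well-posedness on the whole solution space, at both the continuous and the discrete level, for polyhedral interfaces and arbitrary boundary configurations. The associated preconditioner contains no fractional operator and has a uniformly bounded condition number. The results are theoretical, and we report no numerical experiments. We have assumed matching meshes and isotropic coefficients that are constant on each subdomain. Curved interfaces, strong anisotropy, and uniform multilevel solvers for the blocks $R_S$ and $R_D$ are not treated here.

\end{document}
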